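\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\se}{\sqrt{\epsilon}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\hh}{\mathsf h}
\newcommand{\ttau}{\tilde\tau}

\title{The sharp threshold for chaos in a hysteresis model\\ based upon singular perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a smooth model of hysteresis with two small parameters $\eps$ and $\alpha$, near a repelling limit cycle that grazes the switching line of a planar piecewise smooth system. Kristiansen (2022) found a saddle-node bifurcation of limit cycles in one wedge of the $(\eps,\alpha)$-plane and chaos in another. Under the same assumptions, we treat all small $\eps,\alpha>0$. The saddle-node always occurs. Chaos has a sharp threshold $\alpha_*=C_\phi\,\eps^{(3k+2)/(k+1)}\log(1/\eps)$, where $k$ is the decay rate of the regularization function $\phi$ and $C_\phi$ is explicit. Above the threshold there are horseshoes. Below it, for every small value of the unfolding parameter, there are at most two limit cycles near the grazing cycle, and every orbit that stays nearby converges to one of them. The threshold is where the expansion along the longest canard equals the contraction that follows a singular Hopf point.
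\end{abstract}

\tableofcontents

\section{Introduction}
In this paper, we consider planar piecewise smooth systems
\begin{equation}\label{pws}
\dot z=\begin{cases}Z_+(z,\mu),&y>0,\\ Z_-(z,\mu),&y<0,\end{cases}\qquad z=(x,y),
\end{equation}
in which a repelling limit cycle of $Z_+$ grazes the switching line $\Sigma=\{y=0\}$ at $\mu=0$. The outcome of regularizing this bifurcation depends on the method. Smoothing gives a saddle-node bifurcation of limit cycles \cite{BS22,K20}, whereas hysteresis gives chaos \cite{BS22}.

Bonet, Seara, Fossas and Jeffrey \cite{BSFJ} proposed a smooth model that contains both effects. We use it in the form studied by Kristiansen \cite{K22}:
\begin{equation}\label{model}
\dot z=pZ_+(z,\mu)+(1-p)Z_-(z,\mu),\qquad
\eps\alpha\,\dot p=\phi\Big(\frac{y+\alpha p}{\eps\alpha}\Big)-p,
\end{equation}
with $0<\eps,\alpha\ll1$. The range $0\le p\le1$ is forward invariant. Our assumptions are those of \cite[Theorem 5.2]{K22}, and smooth means $C^\infty$.

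\begin{assumption}\label{A1}
The function $\phi$ is smooth and $\phi'>0$. For some $k\in\mathbb N$ and all $s>0$,
\[
\phi(1/s)=1-\phi_+(s)s^k,\qquad \phi(-1/s)=\phi_-(s)s^k,
\]
where $\phi_\pm$ are smooth on $[0,\infty)$ and $\phi_\pm(0)>0$. We put $\beta=\phi_+(0)$.
\end{assumption}

\begin{assumption}\label{A2}
The fields $Z_\pm$ are smooth in $(z,\mu)$. Near $z=0$ they are
\[
Z_+=(1+f(z,\mu),\,2x+yg(z,\mu)),\qquad Z_-=(0,1),\qquad f(0,\mu)=0.
\]
\end{assumption}

\begin{assumption}\label{A3}
For $\mu=0$, $Z_+$ has a limit cycle $\gamma_0$ with multiplier $\lambda>1$, which passes through the origin and otherwise lies in $y>0$. The minimum $y_{\min}(\mu)$ of $y$ on its continuation satisfies $y_{\min}'(0)>0$.
\end{assumption}

The reference \cite{K22} used blowup to analyze two regions of the parameter plane. In the first, $\alpha\le\alpha_0\eps^{2k}$, there is a saddle-node bifurcation of limit cycles. In the second, where $\alpha$ is comparable to $\eps^{k/(k+1)}$, a return map contains a full shift for suitable $\mu$. The transition between the regions was left open, and we know of no later work on it.

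We show that the saddle-node is present for all small $\eps$ and $\alpha$, and that chaos appears at
\begin{equation}\label{threshold}
\alpha_*(\eps)=\frac{(k\beta)^{1/(k+1)}}{4(k+1)I_\phi}\;\eps^{\frac{3k+2}{k+1}}\log\frac1\eps,
\qquad I_\phi=\int_{-\infty}^{\infty}\frac{\phi'(s)^2}{1-\phi(s)}\,ds.
\end{equation}
The precise statement is Theorem \ref{main}. For $\phi(s)=\frac12+\frac1\pi\arctan s$, we have $I_\phi=\frac1\pi\int_0^\pi t^{-1}\sin^2t\,dt$ and
\[
\alpha_*\approx0.182\,\eps^{5/2}\log(1/\eps).
\]
In this example chaos therefore extends well into the first region of \cite{K22}.

Several of our tools have a history. Convexity of a transition map is the source of the saddle-node in \cite{BS22,K20}. The horseshoe that we use for large $\alpha$ is a smooth version of the mechanism in \cite{BS22}, and canard horseshoes were constructed in \cite{Haiduc,K22}. Approximate canards go back to \cite{BCDD}, and $I_\phi$ is a slow divergence integral in the sense of \cite{DR}. Our Lyapunov function perturbs the first integral at a canard point \cite{KS}. For slow passage through a canard explosion, and for rotation near folded saddles, see \cite{KPK,MW}. The proofs rely only on Fenichel's theory \cite{Fen,Jones}, Katok's horseshoe theorem \cite{Katok,KM} and standard facts.

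\subsection{Overview}
In Section \ref{sec:lienard}, we write the model as a forced Li\'enard equation and define a return map. Section \ref{sec:main} states the main result, and Section \ref{sec:sn} proves the existence of the saddle-node. In Section \ref{sec:fold}, we describe the passage through the fold. This is used in Section \ref{sec:chaos} to construct horseshoes and in Section \ref{sec:nochaos} to exclude them. We conclude in Section \ref{sec:disc}.

\section{A Li\'enard form of the model}\label{sec:lienard}
\subsection{Notation}
We put
\begin{equation}\label{scales}
\rho=\eps^{\frac k{k+1}},\quad a=\frac\alpha\rho,\quad \ell=\log\frac1\eps,\quad \nu=(k\beta)^{\frac1{k+1}},\quad \cJ=\frac{\nu\ell}{4(k+1)a}.
\end{equation}
Thus $\eps\ll\rho\le\se$ and $\cJ=(\alpha_*/\alpha)I_\phi\eps^{-2}$.

The letters $c,C$ denote positive constants, independent of $\eps,\alpha,\mu$ and of the orbit. We write $A\asymp B$ if $c\le A/B\le C$. The symbol $o(1)$ refers to $\eps,\alpha\to0$ in the regime under discussion, and it is uniform in the same sense. A prime on a quantity along an orbit denotes $d/d\tau$, where $\tau=t/\alpha$. Durations are measured in $\tau$.

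\subsection{Coordinates}
Near the origin, let $\xi$ be the first integral of $Z_--Z_+$ with $\xi(0)=0$ and $Z_+\xi=1$ on $\Sigma$. With $q=1-p$, we then have
\[
\dot\xi=n(\xi,y)=1+O(y),\qquad \dot y=Y:=Y_++bq,
\]
where $Y_+=2\xi+O(\xi^2+|y|)$ and $b=1-Y_+$. We work in a neighborhood where $n$, $b$ and $\frac12\partial_\xi Y_+$ are close to $1$. Define
\begin{gather*}
w=\frac y\alpha+p,\qquad u=w+q+\eps Y,\\
\psi(w)=1-\phi(w/\eps),\qquad m=-\psi_w,\qquad G(w)=w+\psi(w).
\end{gather*}

\begin{lemma}\label{lienard}
In the coordinates $(\xi,u,w)$, the system \eqref{model} is
\begin{equation}\label{L}
\xi'=\alpha n,\qquad u'=F,\qquad \eps w'=u-G(w),
\end{equation}
where $F=Y_++b\psi(w)+\eps\alpha R(\xi,y,q)$ with $R$ smooth. In particular,
\begin{equation}\label{L2}
\eps w''=(m-1)w'+F.
\end{equation}
Moreover, $|\eps w'|\le C$, $\,w-C\eps\le u\le w+1+C\eps$, and
\[
F_\xi=(1-\psi)\partial_\xi Y_++O(\eps\alpha),\qquad F_u,\,n_u=O(\alpha),\qquad F_w+bm,\ n_w=O(\eps\alpha).
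\]
\end{lemma}
\begin{proof}
We have $(w+q)'=Y$ and $\eps q'=\psi-q$. Hence $\eps w'=\eps Y-\psi+q=u-G$, and $u'=Y+\eps Y'=Y+b(\psi-q)+\eps\alpha R$. Solving the definition of $u$ for $y$ gives $y_u=O(\alpha)$ and $y_w,y_\xi=O(\eps\alpha)$. The estimates follow.
\end{proof}

Let $b_0(\xi)$ and $e(\xi)$ be the values of $b$ and $-Y_+/b$ on $y=-\alpha$. Then $e=-2\xi+O(\xi^2+\alpha)$ and
\begin{equation}\label{F0}
F=F_0+O(\alpha(|u|+\eps)),\qquad F_0(\xi,w):=b_0(\xi)(\psi(w)-e(\xi)).
\end{equation}

By Assumption \ref{A1}, $\psi(\rho W)/\rho\to\beta W^{-k}$ with all derivatives, locally uniformly in $W>0$. The set $\{m>1\}$ is an interval $(w_g,w_f)$, which we call the \emph{strip}. With $\psi_f=\psi(w_f)$ and $G_f=G(w_f)$, we have
\begin{equation}\label{folds}
w_f\asymp-w_g\asymp\psi_f\asymp\rho,\qquad G(w_g)=1+O(\rho),\qquad G_{ww}(w_f)=\frac{k+1+o(1)}{\nu\rho}.
\end{equation}
For $w\ge c\rho$ we also have $\psi\asymp mw\asymp\psi_{ww}w^2$. The \emph{fold zone} is the set $|w-w_f|\le d\rho$, where $d>0$ is a small constant.

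Finally, define $\Theta(1-\phi(s))=\phi'(s)/(1-\phi(s))$. This function is continuous on $[0,1]$ and vanishes exactly at the endpoints. It satisfies $\Theta(r)\asymp r^{1/k}$ near $r=0$, and
\begin{equation}\label{Theta}
\eps m=\psi\,\Theta(\psi),\qquad I_\phi=\int_0^1\Theta(r)\,dr.
\end{equation}

\subsection{A return map}
Let $H=y-\xi^2+O(|\xi|^3+|\xi y|)$ be the first integral of $Z_+$ that equals $y$ on $\xi=0$. In these terms, the Poincar\'e map of $Z_+$ is
\[
\cG(h,\mu)=\lambda h-(\lambda-1)y_{\min}'(0)\mu+O(h^2+\mu^2).
\]
We fix small constants $\xi_0$, then $h_0\le\xi_0^3$, then $\mu_0\ll h_0$. We take $|\mu|\le\mu_0$ and use the section
\[
\Pi=\{\xi=-\xi_0,\ |H|\le h_0,\ 0\le q\le1\},
\]
with coordinates $(h,q)=(H,q)$. The return map is $P=P_{glo}\circ P_{loc}$, where $P_{loc}$ goes from $\Pi$ to $\xi=\xi_0$ and $P_{glo}$ follows $\gamma_0$ back to $\xi=-\xi_0$.

Along the local passage,
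\begin{equation}\label{H}
H'=\alpha\,bH_y\,q\ge0,\qquad \int q\,d\tau=\int\psi\,d\tau+O(\eps).
\end{equation}
Hence $H$ changes by $o(1)$ on any time interval where $\psi=o(1)$. Also $u\ge-1$, because $F>0$ for $u\le-\frac12$. It follows that $P_{loc}$ is defined on all of $\Pi$ and that the exit value of $H$ is
\begin{equation}\label{Hout}
\max(h,0)+o(1).
\end{equation}

In $y\ge c$, the model is a standard slow-fast system with small parameter $\eps\alpha$. Fenichel's theory \cite{Fen,Jones} gives an attracting slow manifold $q=(\eps\alpha)^k(\beta y^{-k}+o(1))$ with a smooth stable foliation. Write its trace on $\Pi$ as $q=S(h)$. Then
\begin{equation}\label{Pglo}
P_{glo}(h,q)=\big(\bar h,\,S(\bar h)+O(r_0)\big),\qquad \bar h=\cG(h,\mu)+O(\eps\alpha),\qquad r_0=e^{-c/(\eps\alpha)}.
\end{equation}
These estimates hold in $C^2$, including in $\mu$. Decreasing $c$, we may assume that $P(\Pi)\cap\Pi$ lies in
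\[
\Pi_0=\{(h,q)\in\Pi:\ |q-S(h)|\le r_0\}.
\]

By a \emph{horseshoe} we mean a locally maximal hyperbolic Cantor set of positive entropy. For every $N$, such a set has a subset on which an iterate of $P$ is conjugate to the full shift on $N$ symbols. It persists under small changes of $\mu$.

\begin{lemma}\label{horseshoe}
Let $B=\Pi_0\cap\{h^-\le h\le h^+\}$ with $|h^\pm|<h_0$. Call a path in $B$ a crossing if it joins $h=h^-$ and $h=h^+$. Let $B_1,B_2\subset B$ be disjoint compact sets. Suppose that every crossing has, for $i=1,2$, a subpath in $B_i$ whose image under $P$ is a crossing. Then $P$ has a horseshoe in $\Pi$.
\end{lemma}
\begin{proof}
Nested subpaths realize every itinerary in $\{1,2\}^{\mathbb N}$, as in \cite{KY}. So $B$ contains a compact invariant set of entropy at least $\log2$. It carries an ergodic measure of positive entropy, which is hyperbolic by Ruelle's inequality.

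Extend $P$ from a neighborhood of $B$ to a diffeomorphism of the sphere. Katok's theorem \cite{Katok}, in the form \cite[Theorem S.5.9]{KM}, concerns a $C^2$ diffeomorphism of a compact surface with an ergodic hyperbolic measure of positive entropy. It gives a horseshoe in every neighborhood of the support of the measure.
\end{proof}

\subsection{Variations}
We compare orbits at equal values of $\xi$. A \emph{variation} $(\eta,\sigma)$ of $(u,w)$ is either a tangent vector or the difference of two orbits. By Lemma \ref{lienard},
\begin{equation}\label{var}
\begin{aligned}
\eta'&=O(\alpha)\eta-(b\bar m+O(\eps\alpha))\sigma,\\
\eps\sigma'&=(1+O(\alpha))\eta+(\bar m-1+O(\eps\alpha))\sigma.
\end{aligned}
\end{equation}
Here $\bar m=m$ for a tangent vector. For a difference, $\bar m$ is the mean of $m$ between the two orbits. We use
\[
\|(\eta,\sigma)\|^2=\eta^2+\eps\sigma^2,\qquad \cC=\{0\le\se\,\sigma\le\eta\},\qquad \Lambda=\frac1\eps\int(m-1)_+\,d\tau .
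\]
In the coordinates $(h,q)$, a variation is written $(\hat h,\hat q)$.

\begin{lemma}\label{cone}
\begin{enumerate}
\item[(i)] While $1-\bar m\ge3\se$, the cone $\cC$ is forward invariant and the solution operator of \eqref{var} is bounded. In $\cC$, the ratio $\chi=\sigma/\eta$ satisfies
\begin{equation}\label{riccati}
\eps\chi'=1+o(1)-(1-\bar m)\chi+\eps b\bar m\chi^2,\qquad (\log\eta)'=-b\bar m\chi+O(\alpha).
\end{equation}
\item[(ii)] At all times,
\begin{equation}\label{energy}
(\log\|(\eta,\sigma)\|)'\le(1+C\se)\frac{(\bar m-1)_+}{\eps}+C+C\,\frac{|b-1|+\alpha}{\se}.
\end{equation}
\item[(iii)] On $\Pi$, variations with $|\hat q|\le\hat h$ lie in $\cC$. The map $P_{glo}$ takes a variation in $\cC$ to one with $|\hat q|\le\hat h\asymp\alpha\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Equations \eqref{riccati} follow from \eqref{var}. They give $\chi'>0$ at $\chi=0$ and $\chi'<0$ at $\chi=\eps^{-1/2}$. The local passage lasts $O(1/\alpha)$, so $\eta$ grows by a bounded factor in $\cC$. Since $\cC$ spans the plane, this proves (i).

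For (ii), the main terms of $\frac12(\|(\eta,\sigma)\|^2)'$ are
\[
(\bar m-1)(\sigma^2-\eta\sigma)+(1-b)\bar m\eta\sigma.
\]
For $\bar m\le1$, the first term is at most $\eta^2/4$. For the rest, use $|\eta\sigma|\le\|(\eta,\sigma)\|^2/\se$.

For (iii), note that $\alpha\sigma=\hat y-\alpha\hat q$ and $\alpha\eta=(1+o(1))\hat y+O(\eps\alpha)\hat q$. In $\cC$, therefore, $\hat y\asymp\alpha\eta$ and $|\hat q|\le C\eta/\se$. Now apply \eqref{Pglo}.
\end{proof}

\section{Main results in the case of grazing}\label{sec:main}
\begin{thm}\label{main}
Consider \eqref{model} under Assumptions \ref{A1}--\ref{A3}, and let $\alpha_*$ be given by \eqref{threshold}. The section $\Pi$ and $\mu_0>0$ can be chosen so that the following holds. For every $\delta\in(0,1)$ there is an $\eps_0>0$ such that, for all $0<\eps,\alpha<\eps_0$:
\begin{enumerate}
\item\label{it1} The system has a nondegenerate saddle-node bifurcation of limit cycles at a value $\mu=\mu_{sn}(\eps,\alpha)=o(1)$.
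\item\label{it2} If $\alpha\ge(1+\delta)\alpha_*(\eps)$, then $P$ has a horseshoe for all $\mu$ in an open subinterval of $(-\mu_0,\mu_0)$.
\item\label{it3} If $\alpha\le(1-\delta)\alpha_*(\eps)$, then for every $|\mu|\le\mu_0$, each forward orbit of $P$ that stays in $\Pi$ converges to a fixed point. There is no fixed point for $\mu<\mu_{sn}$, exactly one for $\mu=\mu_{sn}$, and exactly two for $\mu>\mu_{sn}$.
\end{enumerate}
\end{thm}

Items \ref{it1} and \ref{it2} contain the two conclusions of \cite[Theorem 5.2]{K22}, with the shift carried by an iterate of $P$. Item \ref{it3} shows that the range in item \ref{it2} is optimal, including the constant.

The following picture guides the proof. For frozen $\xi$, equation \eqref{L2} is a relaxation oscillator with an equilibrium at $\psi(w)=e(\xi)$. As $\xi$ increases, this equilibrium leaves the strip through $w_f$, and the oscillations end in a canard explosion. An orbit can follow only one long canard, which expands by at most about $\exp(I_\phi\eps^{-2})$. It then follows the stable equilibrium, which contracts by about $e^{-\cJ}$. The two factors cancel at $\alpha=\alpha_*$.

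\section{Proof of Theorem \ref{main} (\ref{it1})}\label{sec:sn}
In this section, constants are also independent of $\xi_0$. Put $\hh=1+H/\alpha$. With $\xi/\alpha$ as the time, which differs from $\tau$ by the factor $n$, the model reads
\[
\hh'=Eq,\qquad \eps q'=N(\psi(w)-q),\qquad w=1+y/\alpha-q.
\]
Here $E$, $N$ and $y$ are smooth functions of $(\xi,H,\mu)$, with $E,N,y_H=1+O(\xi_0)$ and $y_\mu=O(\xi_0)$.

Consider the orbits through $(h,S(h))$. Let $T_{loc}(h,\mu)$ be the exit value of $H$, and let $J=\partial H/\partial h$ along the orbit. Put $\iota=(\eps/\rho)^{1/4}$. We call an orbit \emph{tame} if $w\ge w_f-\iota\rho$ and $J>0$ throughout the local passage, and $\partial_hT_{loc}\ge1/(2\lambda)$.

\begin{lemma}\label{tame}
Let $\xi_0$ be small. A tame orbit has $w>w_f-\iota\rho$, $J\asymp1$ and $H=h+O(\rho)$, and it spends a time $O(1)$ in the strip. Moreover, with $M=-\log\partial_hT_{loc}$,
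\[
\partial_h^2T_{loc}\ge c\xi_0^{-2}M-o(1),\qquad |\partial_\mu T_{loc}|\le C\xi_0.
\]
\end{lemma}
\begin{proof}
\emph{Slow variation.} By \eqref{L2}, on each monotone stretch of $w$ we have
\[
\eps\,\frac{d|w'|}{|dw|}\le \frac{C}{|w'|}+m-1.
\]
The right side is negative if $m\le\frac12$ and $|w'|$ is large. The remaining range of $w$ has length $O(\rho)$. On it, $m-1$ is positive only on an interval of length $\iota\rho$, where it is $O(\iota)$. Hence $|w'|\le C\iota^{-2}$.

Consequently, $\log\psi$ and $\log m$ vary at a rate $O(\iota^2/\eps)$. This gives $q\asymp\psi\le C\rho$, and so $H=h+O(\rho)$. Since $\alpha w\le C\xi_0^2$, it also gives $\alpha|\psi-q|\le C\xi_0^2m$.

\emph{Derivatives.} As $J>0$, the nearby orbits form a graph $q=Q(\xi,\hh,\mu)$. Put $\chi_1=-Q_\hh$, $\chi_2=Q_{\hh\hh}$ and $\chi_3=\alpha Q_\mu$. Differentiating the invariance equation gives
\begin{align*}
(\log J)'&=-E\chi_1+O(\alpha q),\\
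\eps\chi_1'&=[N(m-1)+\eps E\chi_1]\chi_1+(1+O(\xi_0))m+O(\eps\alpha q\chi_1),\\
\eps\chi_3'&=[N(m-1)+\eps E\chi_1]\chi_3+O(\xi_0m)+O(\eps\alpha q\chi_1),\\
\eps\chi_2'&=[N(m-1)+3\eps E\chi_1+O(\eps\alpha)]\chi_2+N\psi_{ww}(y_H+\chi_1)^2\\
&\qquad+O(\alpha)(m+\chi_1+\eps\chi_1^2).
\end{align*}
Initially $\chi_1\asymp m$, $\chi_2>0$ and $\chi_3=O(\xi_0\chi_1)$. The second equation preserves $\chi_1\ge cm$. The first then gives $\int E\chi_1=M+o(1)\le C$ and $J\asymp1$. It also bounds the time in the strip, where $\chi_1\ge c$. The equation for $\chi_3/\chi_1$ gives $|\chi_3|\le C\xi_0\chi_1$. Since
\[
(\partial_\mu H)'=(\log J)'\,\partial_\mu H+E\chi_3+O(\alpha q),
\]
the bound on $\partial_\mu T_{loc}$ follows.

\emph{Strict inequality.} Suppose that $w$ touches $w_f-\iota\rho$. Then $u=G(w)$ at that time. At the last crossing of $w_f-\iota\rho/2$ we had $u\le G(w)$. In between, $u$ has increased by at least $c\iota^2\rho$, which takes a time at least $c\iota^2\rho$. Meanwhile $(\log\chi_1)'\ge c\iota/\eps$. So $\chi_1\ge e^{c/\iota}$ during half of this time, contradicting $\int\chi_1\le C$.

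\emph{Convexity.} We claim that $\chi_1\le Cm$ whenever $m\le\frac14$. Such a bound is forward invariant while $m\le\frac12$. A passage from $m=\frac12$ to $m=\frac14$ takes a time at least $c\eps\iota^{-2}$. During its first half, $\int\chi_1\le C$ gives an instant with $\eps\chi_1\le C\iota^2$. Thereafter $\eps\chi_1'\le2m-\chi_1/3$, which restores the bound.

The term with $\psi_{ww}$ now dominates the last term in the equation for $\chi_2$. For $m\le\frac14$, this is because $\psi_{ww}\asymp m/w\ge c\alpha m/\xi_0^2$. For $m\ge\frac14$, it is because $\psi_{ww}\ge c/\rho$. Therefore $\chi_2>0$ and
\[
\eps\chi_2'\ge-2\chi_2+c\chi_1/w.
\]
Variation of constants gives $\int\chi_2\ge c\alpha\xi_0^{-2}(M-o(1))$. The result follows from
\[
\partial_h^2T_{loc}=\frac{\partial_hT_{loc}}{\alpha}\int J\,\big(E\chi_2+O(\alpha\chi_1+\alpha^2q)\big).\qedhere
\]
\end{proof}

For any fixed $h>0$, the orbit is tame and $\partial_hT_{loc}=1+o(1)$. On the other hand, tame orbits have $h\ge-o(1)$, by \eqref{Hout} and Lemma \ref{tame}. Hence there is a maximal interval $[h_-,h_0]$ of tame orbits. By the strict inequalities in the lemma, $\partial_hT_{loc}=1/(2\lambda)$ at $h_-$.

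Along a tame orbit, \eqref{energy} bounds the linearized flow between any two times by $r_0^{-o(1)}$. The derivatives of the vector field are bounded by powers of $1/(\eps\alpha)$. By variation of constants, the derivatives of $P_{loc}$ up to order three are therefore at most $r_0^{-o(1)}$ within a distance $r_0^{1/4}$ of the initial point. In particular, the image of the curve $q=S(h)$ reaches $\xi=\xi_0$ exponentially $C^2$-close to the slow manifold.

Put $q=S(h)+\sqrt{r_0}\,\tilde q$. By \eqref{Pglo}, $P$ is then $O(r_0^{1/4})$-close in $C^2$ to a map that does not depend on $\tilde q$ and has second component zero. Solving the second fixed point equation for $\tilde q$ leaves a scalar equation
\begin{equation}\label{reduced}
h=T(h,\mu),\qquad T=\cG(T_{loc},\mu)+o(1).
\end{equation}
The first derivatives of the remainder are $o(1)$, and its second $h$-derivative is $o(1+|\partial_h^2T_{loc}|)$.

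Now fix $\xi_0$ small. By Lemma \ref{tame}, $T_\mu<0$, and $T_{hh}\ge1$ wherever $T_h$ is close to $1$. Also, $T_h$ is close to $\frac12$ at $h_-$ and close to $\lambda$ at $h_0$. Thus $T_h=1$ at a unique point $h_s(\mu)\in[h_-,h_0]$. This point is smooth in $\mu$, and $h_s=o(1)$.

The function $T(h_s,\mu)-h_s=\cG(0,\mu)+o(1)$ is strictly decreasing in $\mu$ and changes sign. Its zero is $\mu_{sn}$. The second multiplier of $P$ there is exponentially small, so the saddle-node is nondegenerate. \qed

\section{Dynamics near the fold}\label{sec:fold}
Throughout this section, $K$ is a fixed constant and
\begin{equation}\label{regime}
\alpha\le K\rho^2,\qquad\text{so that}\qquad a\le K\rho\le K\se.
\end{equation}
Define $w_e(\xi)$ and $\xi_f\asymp-\rho$ by $\psi(w_e)=e(\xi)$ and $e(\xi_f)=\psi_f$. We use the scaled variables
\[
s=\frac{\xi-\xi_f}{\rho\se},\qquad \zeta=\frac{w-w_e}{\rho\se},\qquad \ttau=\frac\tau\se,
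\]
for which $ds/d\ttau=an$.

Fix a large constant $s_1$, and then a large constant $R_1$. The \emph{core} is the set $|w-w_f|\le R_1\rho\se$. By \eqref{F0},
\begin{equation}\label{outside}
F\asymp\psi(w)-\psi_f\qquad\text{outside the core, if } |s|\le3s_1,\ |u|\le5.
\end{equation}

\subsection{An approximate canard}
In the fold zone, $\omega_0=(\psi_f-\psi)/(1-m)$ is smooth. After scaling, it converges to a positive multiple of $(1-r^{-k})/(1-r^{-k-1})$, where $r=w/w_f$. This function has a positive value and a positive derivative at $r=1$. So $\omega_0\asymp\rho$ and $\partial_w\omega_0\asymp1$ if $d$ is small.

Put $\omega_1=\omega_0\partial_w\omega_0$, and define $\xi_c$ and $\omega$ by
\[
\psi_f-e(\xi_c)=\eps b_0(\xi_c)\omega_1(w_f),\qquad
\omega=b_0(\xi_c)\omega_0+\eps b_0(\xi_c)^2\,\frac{\omega_1-\omega_1(w_f)}{1-m}.
\]
Then $\xi_c-\xi_f\asymp\eps\rho$, $\omega\asymp\rho$ and $\omega_w\asymp1$. Substitution gives
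\[
F_*(w):=\eps\omega\omega_w+(m-1)\omega=F_0(\xi_c,w)+O(\eps^2\rho).
\]
Thus $w'=-\omega(w)$ almost solves \eqref{L2} at $\xi=\xi_c$.

The deviation $\Delta=w'+\omega(w)$ satisfies $\eps\Delta'=(m-1+\eps\omega_w)\Delta+F-F_*$. In the fold zone, $u=O(\rho)+\eps\Delta$. By \eqref{F0}, we can therefore write
\begin{equation}\label{Delta}
\eps\Delta'=(m-1+\eps g_1)\Delta+g_0,\qquad g_1\asymp1,
\end{equation}
where $g_0=F_0(\xi,w)-F_0(\xi_c,w)+O(\eps^2\rho+\alpha\rho)$. For a large constant $K_1$, put
\[
D_c=K_1\eps^2\rho+\alpha\se\,\ell^2.
\]
Then
\begin{equation}\label{g0}
g_0\asymp\xi-\xi_c\qquad\text{for } |\xi-\xi_c|\ge D_c/2.
\end{equation}
We call $|\xi-\xi_c|\le D_c$ the \emph{window}.

\begin{lemma}\label{jump}
Suppose that an orbit comes from above the fold zone and crosses $w_f$ downwards with $D:=\xi_c-\xi\ge D_c$. Then:
\begin{enumerate}
\item[(i)] From $w=w_f+d\rho/2$ down to $w_g$, we have $-w'\ge c(\rho+D)$. The strip is crossed in time $O(\sqrt{\eps\ell})$.
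\item[(ii)] The orbit stays below the strip for a time $\asymp1$ and turns once. It then crosses the strip upwards in time $O(\rho)$, with $w'\ge c$, and leaves it with $u=1+O(\rho)$.
\item[(iii)] Both crossings have $\Lambda=O(\ell)$. Outside the fold zone on the way down, and on the whole way up, $\int(-F/(\eps w'))_+\,d\tau\le C$.
\item[(iv)] From time $\eps$ after each crossing, $|w|\ge\frac14$ for a time at least $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{Delta} and \eqref{g0}, the condition $\Delta\le-c_1D$ is forward invariant in the fold zone for small $c_1$, up to a time $\se\,\ell$ after the crossing. Suppose that it has not been reached at $w=w_f+d\rho/2$. Then the descent from $w_f+d\rho$ had bounded speed and took a time at least $c\rho\gg\eps\ell$. There $m-1\le-c$, so \eqref{Delta} forces $\Delta\le-c_1D$, a contradiction.

At time $\tau$ after the crossing, we thus have $m-1\ge c\tau$ and $(\log|\Delta|)'\ge(m-1)/\eps$. Since $c\eps^2\rho\le|\Delta|\le C/\eps$, the orbit leaves the fold zone within time $O(\sqrt{\eps\ell})$, and with $\Lambda=O(\ell)$. Because $F\le C\rho$ there, it leaves with $u\le G_f+o(\rho)$. In the rest of the strip, $G(w)-u\ge c\rho$. This part is therefore crossed at speed at least $c\rho/\eps$, in time $O(\eps)$. This proves (i).

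Below the strip, $\frac12\le F\le2$ and $0\le1-m\le1$. The orbit arrives with $u=O(\rho)$ and reaches $w=-\frac14$ within time $\eps$. By \eqref{L2}, it turns within time $O(\eps\ell)$, and soon afterwards $w'\ge\frac14$ for the rest of the stay. It can return to $w_g$ only when $u\ge G(w_g)$, and then $u=1+O(\rho)$ by Lemma \ref{lienard}.

In the strip, $w'$ and $u$ increase while $\psi\ge\frac12$. Once $\psi\le\frac12$, we have $\eps w'=u-G\ge\frac13$. This proves (ii). Item (iv) follows from $\eps w'=u-G$ and $|u'|\le C$.

The speed bounds give the integral estimate in (iii). The remaining bounds on $\Lambda$ follow from $(\log|w'|)'=(m-1)/\eps+F/(\eps w')$.
\end{proof}

\begin{lemma}\label{nojump}
\begin{enumerate}
\item[(i)] Suppose that an orbit is above the core with $w'\ge0$ at a time when $\xi\ge\xi_c+D_c$. Suppose also that $|u|\le5$ and $s\le3s_1$ until it next enters the core. Then it enters with $\Delta\ge c\eps^2\rho$.
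\item[(ii)] Suppose that an orbit from $\Pi_0$ descends monotonically to the bottom of the core and arrives with $\xi\ge\xi_c+D_c$. Then it turns at some $w\ge w_f-C\rho\sqrt{\eps\ell}$.
\end{enumerate}
\end{lemma}
\begin{proof}
After the window, $\Delta\ge c_1D_c$ is forward invariant in the fold zone. In (i), this condition holds whenever $w'\ge0$ in the fold zone. If the orbit leaves the fold zone, then $F\ge-C\rho$ and \eqref{L2} give $-w'\le C\rho$ for $w\ge w_f+d\rho/2$. The descent from $w_f+d\rho$ to $w_f+d\rho/2$ thus takes a time at least $c$, and \eqref{Delta} restores the condition.

In (ii), we have $-F\le-Y_++C\eps\alpha$ and $Y_+'=O(\alpha)$. Variation of constants in \eqref{L2} gives the same speed limit $-w'\le C\rho$ on $[w_f+d\rho/2,w_f+d\rho]$, at times when $\xi\ge\xi_c$.

Suppose that $\Delta<c_1D_c$ at the bottom of the core. In backward time, \eqref{Delta} gives $\Delta\le-c_1D_c$ after a time $O(\eps)$. Then $w$ increases at speed at least $\omega$, and $\log|\Delta|$ grows at a rate at least $c|\tau|/\eps-C/\se$. The orbit must leave the fold zone within backward time $O(\sqrt{\eps\ell})$. This contradicts the speed limit.

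So $\Delta\ge c_1D_c$ at the bottom of the core. Until the orbit turns, we have $\Delta<\omega$ and $-w'\le\omega$. Hence $\log\Delta$ gains at least $c(w_f-w)^2/(\eps\rho^2)-C$, and this gain is $O(\ell)$.
\end{proof}

\subsection{Capture by the equilibrium}
Put $v=\Delta/\omega$, so that $w'=\omega(v-1)$. For $v>0$, define
\[
L=v-1-\log v+U,\qquad U=-\frac1\eps\int_{w_e}^w\frac{F_0}{\omega^2}\,dw\asymp\zeta^2 .
\]
An orbit is \emph{captured} at a time when it lies in the core with $c\eps^2\le v\le2$, $\xi\ge\xi_c+D_c$ and $s\le2s_1$. Here $c$ is small enough to include the conclusion of Lemma \ref{nojump}(i). At such a time, $L=O(\ell)$.

\begin{lemma}\label{capture}
From capture until $s=3s_1$, we have $L=O(\ell)$ and
\begin{equation}\label{intL}
\int\sqrt L\,d\ttau\le C\ell^5\min(\eps^{-1/2},a^{-1/2}).
\end{equation}
If $L=0$ at capture, then $\sqrt L\le Cs$.
\end{lemma}
\begin{proof}
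In this proof a dot denotes $d/d\ttau$. Inserting $w'=\omega(v-1)$ into \eqref{L2} gives the identity
\[
\eps\omega v'=Fv-(F-F_*)(v-1)-\eps\omega\omega_wv(v-1).
\]
Put
\[
r=\log v,\qquad \Phi=-\frac{F_0}{\se\,\omega}\asymp\zeta,\qquad \Gamma=\se\,\omega_w+\frac{F-F_*}{\se\,\omega v}.
\]
As long as $L=O(\ell)$, we obtain
\[
\dot r=-\Phi-\Gamma(v-1)+O(a),\qquad \dot\zeta=\frac\omega\rho(v-1)+O(a),\qquad \dot U=\Phi(v-1)+O(a\zeta).
\]
By \eqref{g0}, both terms of $\Gamma$ are positive. Since $\xi_c-\xi_f\asymp\eps\rho$, we have $s\ge c\se$ and $\Gamma\ge cs/\ell$. Also $\Gamma\le C$ if $v\ge\frac12$. Now
\[
\dot L=-\Gamma(v-1)^2+O(a)(|v-1|+|\zeta|)\le Ca(\sqrt L+L).
\]
The interval has length $O(1/a)$ in $\ttau$. This proves the first and last assertions.

To obtain decay, set $\kappa=s\ell^{-3}$ and $\tilde L=L+\kappa\zeta r$. We have $|r|,v\le C\ell$, so $r^2\le C\ell L$ and $\tilde L\asymp L$. Moreover,
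\[
(\zeta r)\dot{}=\frac\omega\rho(v-1)r-\zeta\Phi-\Gamma\zeta(v-1)+O(a)(|\zeta|+|r|).
\]
Both $(v-1)r$ and $v-1-r$ are at most $C\ell(v-1)^2$. We also have
\[
\kappa\Gamma|\zeta(v-1)|\le\tfrac14\Gamma(v-1)^2+\tfrac12\kappa\zeta\Phi.
\]
For $v\ge\frac12$ this follows from $\Gamma\le C$, and for $v\le\frac12$ from $\kappa|\zeta|=o(1)$. Consequently, $N=\tilde L^{1/2}$ satisfies
\[
\dot N\le-c\ell^{-3}sN+C\ell a.
\]
Divide by $s$ and integrate over the range $s\ge\sqrt a$. Since $1/s$ decreases, $s\ge c\se$, and $\int a\,d\ttau/s=O(\ell)$, this range satisfies \eqref{intL}. The range $s\le\sqrt a$ is empty unless $a\ge c\eps$, and it has length $O(a^{-1/2})$.
\end{proof}

\subsection{Contraction}
\begin{lemma}\label{barrier}
Let $w_1$ lie in the fold zone, with $1-m(w_1)\ge3\se$ and $F_0(\xi_1,w_1)\ge\rho\se$. Then the set $\{w\ge w_1,\ \se\,w'\ge w_1-w\}$ is forward invariant for $\xi\ge\xi_1$.
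\end{lemma}
\begin{proof}
Put $r=w-w_1$. On the boundary $\se\,w'=-r$, equation \eqref{F0} gives $F\ge\rho\se-\frac32r-C\alpha(\rho+r)$. Hence $\se(\se\,w'+r)'\ge F+3r-r>0$.
\end{proof}

We take $s_1$ so large that the lemma applies at $s=s_1$ with $1-m(w_1)=3\se$, and that $1-m(w_e)\ge4\se$ there.

\begin{lemma}\label{contraction}
Consider a variation along one captured orbit, or between two, that lies in $\cC$ at $s=3s_1$. It stays in $\cC$, and up to $\xi=\xi_0$ its component $\eta$ is multiplied by $\exp(-(1+o(1))\cJ)$.
\end{lemma}
\begin{proof}
First let $w_e\le w_f+d\rho/2$. Put $r=w-w_e$, $V=r+\se\,w'$ and $A=(1-m)/\se$. Then
\begin{align*}
\se\,r'&=V-r+O(\alpha\se),\\
\se\,V'&=-(A-1)V+(A-1-B)r+O(\alpha\se),
\end{align*}
where $B=-F_0/r\in[\frac12,\frac32]$. For a large constant $C_1$, consider the growing box
\[
|V|\le(w_e-w_f)/\ell,\qquad |r|\le(w_e-w_f)/\ell+C_1\alpha\se.
\]
In the box, $A\ge3$ for $s\ge s_1$, and $A\alpha\se\le Ca(w_e-w_f)$. Since $a\ell\to0$, the flow points inwards on every side.

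By \eqref{intL}, a captured orbit has $\sqrt L\le C\ell^5\sqrt a$ at some $s\in[2s_1,3s_1]$. It is then in the box. So the cone is preserved, and $1-\bar m=(1+o(1))(1-m(w_e))$.

The range $3s_1\le s\le\sqrt\ell$ contributes $O(\sqrt\ell/a)$ to $\int b\bar m\chi\,d\tau$, because $\chi\le\eps^{-1/2}$. For $s\ge\sqrt\ell$, equation \eqref{riccati} reads
\[
\eps\chi'=1+o(1)-(1+o(1))(1-m(w_e))\chi.
\]
Divide by the increasing function $1-m(w_e)$ and integrate. By \eqref{folds} and $de/d\xi=-2+o(1)$,
\[
\int b\bar m\chi\,d\tau=(1+o(1))\frac{\nu\rho}{2(k+1)\alpha}\int_{\rho\sqrt{\eps\ell}}^{c\rho}\frac{d(\xi-\xi_f)}{\xi-\xi_f}+O(1/a)=(1+o(1))\cJ .
\]

Once $w_e=w_f+d\rho/2$, apply Lemma \ref{barrier} with $w_1=w_f+d\rho/4$. From then on $1-\bar m\ge c$, and so $\chi\le C$. The range $\xi\le\rho$ contributes $O(1/a)$. For $\xi\ge\rho$, we have $|y|\le C\xi^2$ and hence $F\ge\rho$. By \eqref{L2}, $w'\ge\rho/2$ after a bounded time. Thus $\int m\,d\tau\le C+2\psi_f/\rho\le C$ on this last range. As $m$ decreases for $w\ge w_f$, the same bound holds for $\bar m$.
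\end{proof}

\section{Proof of Theorem \ref{main} (\ref{it2})}\label{sec:chaos}
We use two constructions. The first determines the constant $K$ in \eqref{regime}, and the second covers the remaining range.

\subsection{Large values of $\alpha$}
\begin{proposition}\label{large}
For each $\delta'\in(0,\frac12)$ there is a $K$ with the following property. If $\alpha$ is small and $\alpha\ge K\rho^2$, then $P$ has a horseshoe for every $\mu$ with $-1+\delta'\le y_{\min}(\mu)/\alpha\le-\delta'$.
\end{proposition}
\begin{proof}
In this proof, $o(1)$ refers to $\alpha\to0$ and $\rho^2/\alpha\to0$. Put $\hh=1+H/\alpha$ and $\hh_0=1+y_{\min}/\alpha\in[\delta',1-\delta']$. For bounded $\hh$,
\begin{equation}\label{parabola}
w+q=\hh+(1+O(\xi))\xi^2/\alpha+O(\xi),
\end{equation}
and $P_{glo}$ acts as $\hh\mapsto\hh_0+\lambda(\hh-\hh_0)+o(1)$.

Take an orbit from $\Pi_0$ with $|\hh|\le1$. As long as $w\ge w_f/2$, we have $\psi,q\le C\rho$. For $|\xi|\ge2\sqrt\alpha$, we also have $\psi\le C\eps\alpha/\xi^2$. By \eqref{H}, $\hh$ changes by $O(\rho/\sqrt\alpha)=o(1)$ during this time.

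Fix a small $\kappa>0$. An orbit with $\hh\ge\kappa$ never reaches $w_f/2$, so $P_{loc}$ changes its $\hh$ by $o(1)$.

An orbit with $\hh=-\kappa$ does reach $w_f/2$, and by \eqref{parabola} it does so at $\xi=-(\sqrt\kappa+o(1))\sqrt\alpha$. Since $\sqrt\alpha\gg\rho$, we have $F<0$ in the strip up to that point. So the orbit arrives with $u\le G_f$, and it crosses the rest of the strip in time $O(\eps)$. Below the strip $F\ge\frac12$. It therefore returns to $w_g$ in time $O(1)$, with $u\ge1-o(1)$. By \eqref{parabola} and \eqref{H}, it exits with $\hh\ge1-\kappa-o(1)$.

Let $B=\Pi_0\cap\{-\kappa\le\hh\le\hh_0+\kappa\}$. For small $\kappa$, the sets $\hh=-\kappa$ and $\hh=\hh_0+\kappa$ are mapped to the right of $B$. The set $\hh=\kappa$ is mapped to its left. Apply Lemma \ref{horseshoe} to the parts of $B\cap P^{-1}B$ in $\hh\le\kappa$ and in $\hh\ge\kappa$.
\end{proof}

\subsection{A family of canards}
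From now on, $(1+\delta)\alpha_*\le\alpha\le K\rho^2$. For an orbit from $\Pi_0$, let $w_m$ be the value of $w$ at the first zero of $w'$. This zero exists, because $w'<0$ at $\xi=-\xi_0$ and $w'>0$ at $\xi=\xi_0$.

The zero is simple. Otherwise $F=0$ there, so $\psi$ is small and $\eps w'''=\alpha nF_\xi>0$. This is incompatible with $w'<0$ just before. Hence $w_m$ is continuous in the initial point and in $\mu$.

For fixed $h>0$, we have $w_m>w_f$. For fixed $h<0$, the orbit descends to $w_f$ at $\xi\le-c$, and Lemma \ref{jump} gives $w_m<w_g$.

Define the \emph{height} $Q(w)=(G(w)-G_f)/\rho$. Fix $\kappa>0$ so small that
\[
\int_\kappa^{1-2\kappa}\Theta>\frac{I_\phi}{1+\delta/2}.
\]
We choose three heights as follows:
\[
\begin{array}{lll}
\text{Case I:}& a\le2\eps^{3/5}\rho, & \rho Q_A=1-\kappa,\quad \rho Q_B=1-2\kappa,\quad \rho Q_C=\kappa;\\[2pt]
\text{Case II:}& a>2\eps^{3/5}\rho, & Q_A=\eps^{3/5}/a,\quad Q_B=2Q_C=\eps^{4/5}/a.
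\end{array}
\]
Since $c\eps^2\ell\le a\le K\se$, in both cases
\begin{equation}\label{heights}
Q_C\ge c\eps^{3/10},\qquad D_c/\alpha=o(\min(Q_B,1)),\qquad a(Q_A+\sqrt{Q_A})=o(\se).
\end{equation}
In Case II, moreover, $Q_B+\sqrt{Q_B}=o(Q_A)$.

Let $w_A<w_B<w_C$ be the points of the strip with these heights, and put
\[
\cK=\{x\in\Pi_0:\ w_A\le w_m\le w_B\}.
\]
This set is compact and nonempty, and $h=o(1)$ on it. We call its orbits of \emph{type A} if $w_m=w_A$, and of \emph{type B} if $w_m=w_B$.

\begin{lemma}\label{timing}
After turning at $w_m$, each orbit from $\cK$ passes through the core and returns to it from above. It is captured at this return, with $s=o(1)$. The value $\xi_*$ of $\xi$ at the return is continuous on $\cK$. For any orbits of types A and B,
\[
(\xi_*^A-\xi_*^B)/\alpha\ge cQ_A.
\]
\end{lemma}
\begin{proof}
By Lemmas \ref{jump} and \ref{nojump}(ii), the orbit reaches the bottom of the core within the window. We follow it from there using \eqref{outside}. The durations found below, together with \eqref{heights}, keep $s=o(1)$ and so justify this use.

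Put $Q_m=Q(w_m)$ and $\tilde u=(u-G_f)/\rho$. In the strip, $\psi-\psi_f\asymp\rho(\sqrt Q+Q)$. Above it, $\psi_f-\psi\asymp\rho\min(\sqrt Q,1)$. During any descent, $\tilde u\le Q(w)$. The part of a descent outside the core with $\tilde u\le0$ lasts $O(\se)$, because there $\eps w'\le-\rho Q(w)$.

\emph{First descent.} Here $\tilde u$ increases from at most $C\eps$ to $Q_m$. We have $\tilde u'\le C(\sqrt{Q_m}+Q_m)$, and $\tilde u'\ge c(\sqrt{\tilde u}+\tilde u)$ for $\tilde u\ge0$. The duration therefore lies between $c\min(\sqrt{Q_m},1)$ and $C\min(\sqrt{Q_m},\ell)$. By \eqref{heights}, the window has passed when the orbit turns.

\emph{Ascent.} Below the core, $w''\ge c(w'+\rho)/\se$. Above it, $w''\le-c(w'+\rho)/\se$. The core itself is crossed with $\eps w'\ge c\rho Q_m$. So the ascent lasts $O(\se\,\ell)$, and it ends with $\tilde u=(1+o(1))Q_m$.

\emph{Second descent.} Now $\tilde u'\ge-C$, and $\tilde u'\le-c\min(\sqrt{\tilde u},1)$ for $\tilde u\ge0$. The duration lies between $cQ_m$ and $C(Q_m+\sqrt{Q_m})$. In Case I, $F=-(1+o(1))\psi_f$ while $u\ge\sqrt\rho$, and the duration is $(1+o(1))\rho Q_m/\psi_f$.

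These estimates give the stated inequality in both cases. The return to the core is transverse, since $w''<0$ wherever $w'=0$ above the core. So $\xi_*$ is continuous. Capture follows from Lemma \ref{nojump}(i).
\end{proof}

\begin{lemma}\label{width}
There is a $c_2>0$ such that the values of $h$ on $\cK$ differ by at most $D_*:=e^{-(1+c_2)\cJ}$.
\end{lemma}
\begin{proof}
Take two points of $\cK$. Since $\sqrt{r_0}\le e^{-2\cJ}$, we may assume that $|h_1-h_2|\ge\sqrt{r_0}$. Compare their orbits at equal values of $w$, from $\alpha w=\xi_0^2/2$ down to $w_B$. Put $V_i=-w_i'>0$, $\hat\xi=\xi_2-\xi_1$ and $\hat u=u_2-u_1=\eps(V_1-V_2)$.

On the slow manifold, $w'=Y_++o(1)$ in $C^1$. We can therefore label the orbits so that initially $\hat\xi\asymp|h_1-h_2|$ and $\hat u>0$. In the time of the second orbit, \eqref{L} gives
\begin{align*}
\hat\xi'&=O(\alpha)\hat\xi+\alpha\Big(\frac{n_1}{\eps V_1}+O(\alpha)\Big)\hat u,\\
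\hat u'&=\bar F_\xi\,\hat\xi+\Big(\frac{F_1}{\eps V_1}+O(\alpha)\Big)\hat u .
\end{align*}
Here $n_1,F_1$ are evaluated on the first orbit, and $\bar F_\xi\ge c$ is a mean value of $F_\xi$.

The off-diagonal coefficients are positive. Hence $\hat u>0$, $V_2<V_1$ and $\hat\xi\ge c|h_1-h_2|$ throughout. Below the core, $F_1>0$. The last $w$-interval of length $\eps^2$ before $w_C$ takes a time at least $c\eps^3$, so $\hat u\ge c\eps^3|h_1-h_2|$ at $w_C$. Since $\hat u\le C$ at $w_B$, we obtain
\begin{equation}\label{Z}
|h_1-h_2|\le C\eps^{-3}e^{-\mathcal I},\qquad \mathcal I=\int_{w_B}^{w_C}\frac{F_1}{\eps V_1^2}\,dw.
\end{equation}

We now drop the index. On $[w_m,w_C]$, equations \eqref{outside} and \eqref{Theta} give $F/(m-1)\le C\rho$. Along the descent, $\eps\,dV/|dw|=m-1-F/V$. If $V$ exceeded $C\rho$, it would keep increasing and could not vanish at $w_m$. Hence
\[
0\le G(w)-u=\eps V\le C\eps\rho.
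\]

In Case II, this gives
\[
\mathcal I=\int\frac{du}{G-u}\ge \frac{cQ_B}{\eps}=\frac{c\eps^{-1/5}}{a}\gg\cJ.
\]
In Case I, both $u$ and $F$ equal $\psi+o(1)$ on $[w_B,w_C]$. We use the inequality $\eps/V^2\ge2\Theta/V-\Theta^2/\eps$ with $\Theta=\Theta(\psi)$. By \eqref{Theta},
\[
\eps^2\mathcal I\ge2\int\Theta(\psi)\,du-\frac1\eps\int F\,\Theta(\psi)^2\,dw=\int_\kappa^{1-2\kappa}\Theta+o(1).
\]
Since $I_\phi\eps^{-2}\ge(1+\delta)\cJ$, the result follows from \eqref{Z}.
\end{proof}

\subsection{Rotation of the canards}
The \emph{reference orbit} is the orbit with $w=w_e$ and $w'=0$ at $\xi=\xi_c+D_c$. It is captured with $L=0$, and it depends continuously on $\mu$. Let $h_*(\mu)$ be its value of $h$ when it returns to $\Pi$. Then $h_*=\cG(0,\mu)+o(1)$.

For $x\in\cK$, let $(\eta,\sigma)$ be the difference between its orbit and the reference orbit. At $\xi_*$, Lemmas \ref{capture} and \ref{timing} give $\sigma\ge c\rho\se$. Continue the argument of $\eta+i\se\,\sigma$ from its value in $(0,\pi)$ at $\xi_*$. Let $\vartheta(x)$ be the result at $s=3s_1$. This is a continuous function on $\cK$.

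\begin{lemma}\label{winding}
We have $\min_{\mathrm{type\,B}}\vartheta-\max_{\mathrm{type\,A}}\vartheta\to\infty$. Moreover, $\|(\eta,\sigma)\|\ge e^{-C/a}$ at $s=3s_1$.
\end{lemma}
\begin{proof}
Let $\zeta$ and $\zeta_0$ belong to the two orbits. In the time $\ttau$, the vector $(\eta,\se\,\sigma)$ solves a linear system with matrix
\[
\begin{pmatrix}0&-b_0m(w_e)\\1&(m(w_e)-1)/\se\end{pmatrix}+O(a+|\zeta|+|\zeta_0|).
\]
By \eqref{intL}, the integral of the error is at most
\[
\mathcal E=C\ell^5\min(\eps^{-1/2},a^{-1/2})=o(1/a).
\]
The main term is bounded and the interval has length $O(1/a)$. So Gronwall's inequality gives the lower bound.

For $s\le s_0$, with $s_0$ a small constant, the main term has eigenvalues $-A\pm i\Omega$, where $A\asymp s$ and $\Omega\ge\frac12$. The transformation to its real Jordan form has derivative $O(a)$. In polar coordinates, the angle at $s=s_0$ is therefore $\int\Omega\,d\ttau+O(\mathcal E)$, where the integral starts at $\xi_*$. The radius at $s_0$ is at most $e^{-c/a}$.

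By Lemma \ref{timing}, a type B angle exceeds a type A angle at $s_0$ by at least
\[
cQ_A/\se-C\mathcal E.
\]
This tends to infinity. Indeed, $Q_A/\se\ge c/\eps$ in Case I, and $Q_A/\se\ge c\eps^{-3/20}a^{-1/2}$ in Case II.

For $s_0\le s\le3s_1$, equations \eqref{energy} and \eqref{intL} allow growth by at most $e^{o(1/a)}$. So each difference solves the variational equation of the reference orbit, up to a perturbation $O(e^{-c/a})$ of the matrix.

Divide this range into a bounded number of intervals of length $c'/a$, with $c'$ small. On each one, Gronwall's inequality keeps the direction of the difference within $o(1)$ of that of an exact solution. The rotations of two solutions of one planar linear system differ by less than $\pi$. The gap between the angles therefore changes by $O(1)$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main} (\ref{it2})}
We first choose $\mu$. Consider the set of $\mu$ for which $\cK$ has a point with $h\le h_*(\mu)$, and the set for which it has a point with $h\ge h_*(\mu)$. Both sets are closed, and together they cover $[-\mu_0,\mu_0]$. They are nonempty, because $h=o(1)$ on $\cK$ and $\cG(0,\mu)$ changes sign. So they have a common point $\mu$, and $\mu=o(1)$.

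For this $\mu$, Lemma \ref{width} gives $\cK\subset\{|h-h_*|\le D_*\}$. Put
\[
B=\Pi_0\cap\{|h-h_*|\le2D_*\}.
\]

Suppose that $x\in\cK$ and $\vartheta(x)=j\pi$ for an integer $j$. Then $\sigma=0$ at $s=3s_1$, so $(-1)^j(\eta,\sigma)\in\cC$. Lemmas \ref{winding}, \ref{contraction} and \ref{cone}(iii) give
\begin{equation}\label{alternate}
(-1)^j\big(h(P(x))-h_*\big)\ge e^{-(1+o(1))\cJ}>2D_*.
\end{equation}

By Lemma \ref{winding}, there is an integer $j$ such that $\vartheta<j\pi$ on type A and $\vartheta>(j+2)\pi$ on type B. For $i=1,2$, let
\[
B_i=\{x\in\cK:\ (j+i-1)\pi\le\vartheta(x)\le(j+i)\pi,\ P(x)\in B\}.
\]
These sets are compact, and they are disjoint by \eqref{alternate}.

Extend a given crossing of $B$, outside $B$, to a path in $\Pi_0$ from $h=-h_0$ to $h=h_0$. By continuity of $w_m$, it has a subpath in $\cK$ from type A to type B. This subpath belongs to the original crossing. Along it, $\vartheta$ runs through $[j\pi,(j+2)\pi]$. By \eqref{alternate}, it has subpaths in $B_1$ and in $B_2$ whose images are crossings.

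Lemma \ref{horseshoe} now gives a horseshoe, which persists for nearby $\mu$. Together with Proposition \ref{large}, this proves item \ref{it2}. \qed

\section{Proof of Theorem \ref{main} (\ref{it3})}\label{sec:nochaos}
We now assume $\alpha\le(1-\delta)\alpha_*$. Then \eqref{regime} holds, and
\begin{equation}\label{small}
a\le C\eps^2\ell,\qquad I_\phi\eps^{-2}\le(1-\delta)\cJ,\qquad \frac1a+\log\frac1\alpha+\eps^{-3/2}\ell^2=o(\cJ).
\end{equation}
For $x\in\Pi$, let $u_1(x)$ be the value of $u$ at $s=s_1$. Put
\[
\cL=\{u_1\le4\},\qquad \cR=\{u_1>2\}.
\]

For $s\le3s_1$, we have $F<0$ on $2\le u\le4$. An orbit from $\cR$ therefore has $u>2$ and $w\ge\frac12$ up to $s=s_1$, and $|w'|\le C$ at that time. Lemma \ref{barrier} then gives $1-m\ge3\se$ for the rest of the passage. So Lemma \ref{cone}(i) applies to all variations in $\cR$, on the whole local passage.

\begin{proposition}\label{left}
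On $\cL$ we have $\|DP_{loc}\|,\ \|DP\|\le e^{-c\cJ}$.
\end{proposition}

We follow a tangent vector through the large oscillations, the window and the last excursion. Changes of norm cost only powers of $\alpha$, which are negligible by \eqref{small}.

\subsection{The large oscillations}
Let $K_2$ be a large constant.

\begin{lemma}\label{cycles}
While $e\ge K_2\rho$, a tangent vector grows by at most $e^{o(\cJ)}$.
\end{lemma}
\begin{proof}
Lemma \ref{cone}(i) applies until $w$ first reaches $w_f+d\rho/2$. The descent from there to $w_f$ takes a time $O(1)$, and it costs at most $e^{C/\se}$ by \eqref{energy}.

Afterwards, the orbit performs cycles as in Lemma \ref{jump}. In the fold zone and above it, $F\asymp-e$. So the stay above the strip lasts $\asymp1/e$ and has one turning point. During one cycle, $e$ is constant up to a factor $1+o(1)$, and $\int|w'|\,d\tau\le C$. In the strip, $|w'|\ge ce$ and $\int(-F/(\eps w'))_+\,d\tau\le C$ on each crossing. Outside the strip, $|u'|\ge ce$.

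The exact variational equations are
\[
\eta'=F_u\eta+F_w\sigma-u'\varkappa,\qquad \eps\sigma'=\eta+(m-1)\sigma-\eps w'\varkappa,
\]
where $\varkappa=(n_u\eta+n_w\sigma)/n=O(\alpha)(|\eta|+\eps|\sigma|)$. Define
\[
W=u'\sigma-w'\eta,\qquad \theta=\begin{cases}\sigma/w'&\text{in the strip},\\ \eta/u'&\text{outside it}.\end{cases}
\]
The two expressions for $\theta$ differ by $W/(u'w')$. Differentiating \eqref{L} gives
\[
W'=\Big(\frac{m-1}\eps+F_u\Big)W+\alpha nF_\xi\,\sigma .
\]

Suppose that $|\theta|\le1$ and $|W|\le K_3\alpha$ on entering the strip, where $K_3$ is a large constant. We claim that at the next entry, from the other side,
\begin{equation}\label{step}
|\theta|\le1+\frac{C\alpha}{\eps e^2},\qquad |W|\le K_3\alpha .
\end{equation}
Since $\alpha/(\eps e^2)\le a/(\eps\rho)=o(1)$, we may assume $|\theta|\le2$ by a continuity argument.

In the strip, $V=W/w'$ satisfies
\[
V'=\Big(-\frac F{\eps w'}+O(\alpha)\Big)V+O(\alpha)\theta,\qquad \theta'=-\frac V{\eps w'}-\varkappa .
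\]
Hence $|V|\le CK_3\alpha/e$, and $\theta$ changes by $O(\alpha/(\eps e^2))$. At the exit, $|W|\le CK_3\alpha/(\eps e)$, and the change of definition of $\theta$ costs $O(\alpha/e^2)$.

Outside the strip, $\sigma=W/u'+w'\theta$. Therefore
\[
W'=\Big(\frac{m-1}\eps+O\Big(\frac\alpha e\Big)\Big)W+O(\alpha|w'|),\qquad
\theta'=\frac{F_wW}{u'^2}+O\Big(\frac\alpha e\Big)\theta-\varkappa .
\]
Here $m\le1$, and by Lemma \ref{jump}(iv) the initial value of $W$ is damped at the rate $c/\eps$ for a time at least $c$. The forced part of $W$ is $O(\alpha)$, with a constant independent of $K_3$. So $|W|\le K_3\alpha$ at the end, and $\int|W|\,d\tau=O(\alpha/e)$. Thus $\theta$ changes by $O(\alpha/e^3)$, including the change of definition at the next entry. As $e\ge\eps$, this proves \eqref{step}.

The norm $\max(|\theta|,|W|/(K_3\alpha))$ therefore grows by a factor at most $1+C\alpha/(\eps e^2)$ per cycle. Each cycle advances $\xi$ by $\asymp\alpha/e$. The logarithm of the total growth is at most
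\[
C\int\frac{d\xi}{\eps e}\le \frac{C\ell}{\eps}=o(\cJ).
\]
The argument also covers the completion of the last cycle that starts with $e\ge K_2\rho$.
\end{proof}

\subsection{Proof of Proposition \ref{left}}
From $e=K_2\rho$ until $s=3s_1$, an orbit from $\cL$ has $|\xi|,|y|\le C\rho$. Hence $|b-1|\le C\se$. This part of the passage lasts $O(1/a)$. By \eqref{energy}, the logarithm of the growth is at most
\[
(1+C\se)\Lambda+O(1/a).
\]
We estimate $\Lambda$ in four steps.

\emph{Before the window.} Every downward crossing of $w_f$ starts a cycle as in Lemma \ref{jump}, with $\Lambda=O(\ell)$. Before the next such crossing, $u$ must fall from $1+O(\rho)$ to $G_f$, at a speed $O(\rho)$. So there are $O(1+\rho/a)$ cycles. They contribute $O(\ell+\ell\rho/a)=o(\cJ)$.

\emph{In the window.} Since $m\le C/\eps$, the contribution is at most
\[
C\eps^{-2}D_c/\alpha\le C/a+C\eps^{-3/2}\ell^2=o(\cJ).
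\]

\emph{From the window to capture.} Before capture, the orbit has $v<c\eps^2$ or $v>2$ whenever it is in the core. So it crosses the core monotonically, in time $O(\se)$ and with $\Lambda=O(1)$. After an upward crossing, its next entry is a capture, by Lemma \ref{nojump}(i). There is therefore at most one stay below the core.

For $s\ge s_1$, we have $-1\le u\le4$, and $|u'|\ge c\rho\se$ outside the core by \eqref{outside}. Each stay outside the core then lasts $O(1/(\rho\se))=o(\se/a)$. Hence capture occurs before $s=2s_1$.

During the stay below the core, $u$ increases within $[-1,2]$, and $w$ turns at most once. By \eqref{outside} and \eqref{Theta},
\[
\eps^2\Lambda=\int\frac{\eps(m-1)_+}{F}\,du,\qquad \frac{\eps(m-1)_+}F\le C\,\Theta(\psi).
\]
Fix a small $\kappa>0$. The part with $\psi\notin[\kappa,1-\kappa]$ contributes an amount that tends to zero with $\kappa$, because $\Theta(0)=\Theta(1)=0$.

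The remaining part lies in a $w$-interval of length $O(\eps)$, where the integrand is $\Theta(\psi)+o(1)$. The time spent there with $|w'|\ge1$ is $O(\eps)$. At all other times, $u=\psi+O(\eps)$. This part therefore contributes at most $\int_0^1\Theta+o(1)$. Letting $\kappa\to0$ gives
\[
\Lambda\le(1+o(1))I_\phi\eps^{-2}.
\]

\emph{After capture.} Since $w_e>w_f$, we have $\Lambda\le C\int|\zeta|\,d\ttau=o(1/a)$, by \eqref{intL}.

Altogether, using Lemma \ref{cycles} and \eqref{small}, the growth up to $s=3s_1$ is at most $\exp((1-\delta+o(1))\cJ)$. Since $\cC$ spans the plane, Lemma \ref{contraction} bounds the remaining linearized flow by $\exp(-(1+o(1))\cJ)$. The global map has bounded derivative. \qed

\subsection{Completing the proof of Theorem \ref{main} (\ref{it3})}
\subsubsection*{Convergence of orbits}
By Lemma \ref{cone}, on $\cR$ we have $|Du_1|\le C/\alpha$, and $u_1$ strictly increases in every direction with $|\hat q|\le\hat h$. Thus $\cL=\{h\le h_L(q)\}$ for a $1$-Lipschitz function $h_L=o(1)$.

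By Proposition \ref{left}, $P$ is a contraction on $\cL$, and $P(\cL)$ has diameter $o(\alpha)$. By \eqref{Hout}, $P(\cL)\subset\Pi$. Therefore one of the following holds:
\[
P(\cL)\subset\cL,\qquad\text{or}\qquad P(\cL)\subset\{u_1>3\}.
\]

In the first case, an orbit that stays in $\Pi$ either enters $\cL$ and converges, or remains in $\cR$.

In the second case, take $x\notin\cL$ with $P(x)\in\Pi$. Let $x'$ be the point with the same $q$ and $u_1(x')=4$. The difference $P(x)-P(x')$ has $|\hat q|\le\hat h$, so $u_1(P(x))>3$. Hence every orbit that stays in $\Pi$ lies in $\cR$ after one step.

It remains to consider an orbit $(x_j)$ in $\cR$. Let $(\hat h_j,\hat q_j)=x_{j+1}-x_j$. Suppose that $|\hat q_j|\le|\hat h_j|$ for some $j$. By Lemma \ref{cone}, this persists for all later $j$, with a constant sign of $\hat h_j$. The coordinate $h$ is then monotone and bounded, and the orbit converges.

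Otherwise $|\hat h_j|<|\hat q_j|$ for all $j$. Lemma \ref{cone}(i) and \eqref{Pglo} give
\[
|\hat q_{j+1}|\le o(1)|\hat h_{j+1}|+o(1)|\hat q_j|.
\]
So the differences decay geometrically, and the orbit again converges.

\subsubsection*{The number of fixed points}
All fixed points lie in $\Pi_0$. We have shown that $\|DP_{loc}\|\le\alpha^{-C}$ on $\cL\cup\cR=\Pi$. The reduction to a scalar equation $h=T(h,\mu)$ is therefore valid on all of $[-h_0,h_0]$.

We claim that $T_h\le\frac34$ for $h\le h_-$. On $\cL$, this follows from Proposition \ref{left}. Orbits from $\cR$ have $w>w_f$ and $J>0$, and the estimates for \eqref{reduced} apply to them as well. By Lemma \ref{tame}, $\partial_h^2T_{loc}>0$ at every point of $\cR$ where $\partial_hT_{loc}=1/(2\lambda)$. So $\partial_hT_{loc}$ cannot return to this value to the left of $h_-$, and the claim follows.

Consequently, $T(h,\mu)-h$ strictly decreases for $h<h_s$ and strictly increases for $h>h_s$. By \eqref{Hout}, it is positive at $h=\pm h_0$. By Section \ref{sec:sn}, its minimum is positive for $\mu<\mu_{sn}$, zero at $\mu_{sn}$, and negative for $\mu>\mu_{sn}$. This gives the stated numbers of fixed points. \qed

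\section{Discussion}\label{sec:disc}
We have determined, to leading order, the pairs $(\eps,\alpha)$ for which the grazing bifurcation of \eqref{model} produces chaos. The saddle-node does not distinguish between smoothing and hysteresis, since it occurs for all small $\eps$ and $\alpha$. The distinction is made by $\alpha_*$. Below this threshold, the bifurcation diagram is the one found for smoothing in \cite{BS22,K20}, although orbits may perform many large hysteresis loops on each turn.

Three questions remain open. The theorem does not describe the layer $\alpha=(1+o(1))\alpha_*$, where the horseshoes are created. It does not determine the full set of $\mu$ with chaotic dynamics: Proposition \ref{large} gives an interval of length comparable to $\alpha$ when $\alpha\ge K\rho^2$, but for smaller $\alpha$ we prove only that some interval exists. Finally, we have not studied whether the chaotic dynamics can be attracting.

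\end{document}
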